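\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wh}{\widehat}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\bias}{\mathrm{bias}}
\DeclareMathOperator{\var}{var}
\allowdisplaybreaks

\title{\textbf{Assessing Sensitivity to Unconfoundedness:\\ Nonparametric Estimation and Uniform Inference}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies estimation of the sharp bounds on the average treatment effect under conditional $c$-dependence, a one-parameter relaxation of unconfoundedness. The limit theory of Masten, Poirier, and Zhang (2020) uses parametric first steps, trims the bounds, and treats one value of $c$ at a time. We remove these three restrictions for bounded outcomes. Under a tail condition on the outcome, and with no margin condition, our estimator is $\sqrt n$-consistent and asymptotically Gaussian in $L^1[0,1]$ and efficient at almost every $c$. Its confidence band covers the identified set for all $c\in[0,1]$, uniformly over distributions, even without the tail condition or overlap. We show that $\sqrt n$-consistency at every $c$ is impossible, and we determine the minimax rates up to logarithms. We also settle the conjecture of Masten, Poirier, and Zhang on when the standard bootstrap fails.
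\end{abstract}

\section{Introduction}

Treatment effect estimates from observational data usually rest on unconfoundedness, which the data cannot verify. Masten and Poirier (2018) relax it by letting the probability of treatment given covariates and a potential outcome differ from the propensity score by at most $c$. They derive sharp bounds on the average treatment effect (ATE) for each $c\in[0,1]$. A researcher who plots these bounds against $c$ needs an estimator of the curve and a confidence band for it.

Masten, Poirier, and Zhang (2020), henceforth MPZ, supply both. Their theorem 1 shows that a plug-in estimator converges at rate $\sqrt n$ to a possibly non-Gaussian limit. That theorem has three restrictions. The propensity score and the conditional quantile function must follow correctly specified parametric models. The quantiles are trimmed, so the estimand is not the sharp bound and need not bound the ATE. Finally, the limit holds for fixed $c$. MPZ leave nonparametric first steps as an open problem.

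One would like to estimate the untrimmed bounds at rate $\sqrt n$, at every $c$, from any first step that converges faster than $n^{-1/4}$. There are two obstacles. The bounds have kinks in the propensity score, which are usually handled by a margin condition that limits the probability of being near a kink. The bounds also involve weights that diverge as $c$ approaches the propensity score. This paper determines how much of the desired statement is true.

\begin{enumerate}
\item It is true for almost every $c$ (theorem \ref{thm:main}). Under a tail condition on the outcome, a debiased estimator converges at rate $\sqrt n$ to a Gaussian process in $L^1[0,1]$. If the first steps converge uniformly, it is also efficient at almost every $c$, and it converges uniformly outside a set of $c$ of arbitrarily small measure. The propensity score may have any distribution consistent with overlap.
\item Valid inference is possible for all $c$ at once (theorem \ref{thm:band}). Coverage requires a bound on the first step error and a nondegenerate outcome. It requires no margin, tail, or overlap condition.
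\item It is false for every $c$ (theorem \ref{thm:minimax}). However smooth the first steps are, no estimator is $\sqrt n$-consistent at $c=1/4$ under every distribution in a H\"older class. We find the minimax rates for pointwise, uniform, and integrated loss up to logarithms, and our estimator attains all three.
\item In the parametric setting of MPZ, the standard bootstrap fails exactly when they conjectured that it does, apart from one degenerate case (theorem \ref{thm:conj}).
\end{enumerate}

The positive results rest on two observations. First, the bound is an integral of the minimum of three ratios, and the minimizing ratio changes at most twice as $c$ varies. Choosing the wrong ratio therefore has a second order cost on average over $c$. Second, one can add a small penalty to the debiased score that dominates its downward bias at every $c$ and is negligible at almost every $c$.

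Section \ref{sec:pop} describes the bounds and section \ref{sec:est} the estimator. Sections \ref{sec:asy}--\ref{sec:conj} state the four theorems. All proofs are in the appendices.

\subsection*{Related Literature}

The closest paper is MPZ, whose results we cite by their arXiv numbering. Masten and Poirier (2020) treat discrete covariates and small $c$. Both papers extend bands from a grid of $c$ values by monotonicity, as we do. Our representation of the bounds uses the cdf bounds of Masten and Poirier (2018); see also Masten, Poirier, and Ren (2025). Dorn and Yap (2023) give closed form bounds that include $c$-dependence with unbounded weights, together with a conservative bootstrap. Dorn, Guo, and Kallus (2025) develop efficient nonparametric inference for the marginal sensitivity model, in which the weights are bounded and smooth in the propensity score.

Our score is a debiased score in the sense of Chernozhukov et al.\ (2018). For averages of minima, $\sqrt n$ inference has been obtained under margin conditions by Luedtke and van der Laan (2016), Bonvini and Kennedy (2022), Whitehouse et al.\ (2025), and Khandamiryan and Semenova (2026). The idea that a wrongly chosen branch still gives a valid bound is due to earlier work, notably Dorn, Guo, and Kallus (2025) and Ji, Lei, and Spector (2023). It does not suffice here, because one branch has an estimated denominator that can vanish. Park (2024) uses a bound on the first step error to build bias-aware intervals for a kinked functional. Our lower bounds use the moment matching method of Lepski, Nemirovski, and Spokoiny (1999). Fang and Santos (2019) give the general link between nonlinear directional derivatives and bootstrap failure.

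\section{Population Bounds on Treatment Effects}\label{sec:pop}

We observe $Z=(Y,X,W)\sim P$. Here $X\in\{0,1\}$ is a treatment, $W$ is a vector of covariates, and $Y=XY_1+(1-X)Y_0$. Conditional $c$-dependence requires
\[
|\Pb(X=1\mid Y_x,W)-\Pb(X=1\mid W)|\le c\quad\text{almost surely, for }x=0,1.
\]
We take the potential outcomes to lie in a known interval, normalized to $[0,1]$. Some such restriction is needed, since with unbounded supports the untrimmed bounds are infinite for large $c$. Outcomes may be discrete, continuous, or mixed.

Let $(A,V)$ be one of the four pairs in $\{X,1-X\}\times\{Y,1-Y\}$. For $v\in[0,1)$ put
\[
p(w)=\Pb(A=1\mid W=w),\qquad S(v\mid w)=\Pb(A=1,\,V>v\mid W=w).
\]
For $0\le S\le p\le1$ define the ratios $r_j=N_j(S,p)/D_j(p)$, which we call \emph{branches}, by
\[
(N_1,D_1)=(S,\,p-c),\qquad (N_2,D_2)=(S+c,\,p+c),\qquad (N_3,D_3)=(S+1-p,\,1).
\]
Let $h_c(S,p)=\min\{r_j:D_j>0\}$ and
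\[
U^c[A,V]=\E\int_0^1h_c\big(S(v\mid W),p(W)\big)\,dv .
\]
Let $V^*$ be the potential outcome version of $V$ in the arm $A=1$, and let $G=\Pb(V^*>v\mid W)$. Conditional $c$-dependence gives $(p-c)G\le S$ and $p-S\le\min\{p+c,1\}(1-G)$. Thus $G\le h_c(S,p)$ and $\E V^*\le U^c[A,V]$. It follows that $-B_-(c)\le\text{ATE}\le B_+(c)$, where
\begin{equation}\label{eq:B}
\begin{aligned}
B_+(c)&=U^c[X,Y]+U^c[1-X,1-Y]-1,\\
B_-(c)&=U^c[X,1-Y]+U^c[1-X,Y]-1 .
\end{aligned}
\end{equation}
Both functions are nondecreasing in $c$. Write $B=(B_+,B_-)$.

Suppose the conditional supports reach the endpoints, so that $S(v\mid w)>0$ for $v<1$. Then \eqref{eq:B} gives exactly the untrimmed sharp bounds of Masten and Poirier (2018). Indeed, their upper bound on the conditional mean of $V^*$ is $\int_0^1Q(\bar t(\tau))\,d\tau$, where $Q$ is the quantile function of $V$ given $A=1$ and $W$, and
\begin{equation}\label{eq:tbar}
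\bar t(\tau)=\min\Big\{\tau+\frac cp\min\{\tau,1-\tau\},\ \frac\tau p,\ 1\Big\}.
\end{equation}
We have $Q(\bar t(\tau))>v$ if and only if $\bar t(\tau)>1-S/p$, which is equivalent to $1-\tau<h_c(S,p)$. Integrating over $(\tau,v)$ gives the claim.

To locate the kinks, put $k_2=p-2S$ and $k_3=p-S/(S+1-p)$, with $0/0=0$. Direct calculation gives
\begin{equation}\label{eq:diff}
r_1-r_2=\frac{c}{p+c}\cdot\frac{c-k_2}{p-c},\qquad
r_1-r_3=(S+1-p)\frac{c-k_3}{p-c},\qquad
r_2-r_3=\frac{p-S}{p+c}\,(c-1+p).
\end{equation}
Let $k(S,p)=\min\{k_2,k_3\}$. For $S>0$ we then have $h_c=r_{j_c}$, where $j_c=1$ if $c\le k$, $j_c=2$ if $k<c\le1-p$, and $j_c=3$ otherwise.

\section{Estimation}\label{sec:est}

\subsection{First Step Estimation}

We use $m$ observations to estimate $(S,p)$ for each of the four pairs, by any method. By clipping we may take $0\le\wh S\le\wh p\le1$. Let $\Delta(w)$ be the supremum of $|\wh p(w)-p(w)|$ and $|\wh S(v\mid w)-S(v\mid w)|$ over $v$ and the four pairs. The researcher also chooses a number $\lambda=\lambda_n\le1/2$, which serves as a bound on the first step error.

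\medskip\noindent\textbf{Assumption A1} (Sampling)\textbf{.} $Z_1,\dots,Z_n$ are iid. Also $m/n\to0$, $\lambda\to0$, and $\lambda\ge n^{-1/2}\log^4n$ for large $n$.

\medskip\noindent\textbf{Assumption A2} (First step error)\textbf{.} With probability approaching one,
\[
\text{(a)}\ \ \int\Delta^2\,dP_W\le\lambda^2,\qquad\text{or the stronger condition}\qquad\text{(b)}\ \ \Delta\le\lambda\ \ P_W\text{-almost everywhere}.
\]
A default choice is $m=\lceil n/\log n\rceil$ and $\lambda=n^{-1/4}/\log^2n$.

\subsection{Second Step Estimation of the Bound Functions}

Put $\wh k=\min\{k(\wh S,\wh p),\,\wh p-2\lambda\}$. At each $(v,w)$ select a branch by
\[
\wh\jmath=1\ \text{ if }c\le\wh k,\qquad \wh\jmath=2\ \text{ if }c>\wh k\text{ and }2\lambda\le\wh p+c\le1,\qquad\wh\jmath=3\ \text{ otherwise}.
\]
Let $\wh r$ and $\wh D$ be the values of $r_{\wh\jmath}$ and $D_{\wh\jmath}$ at $(\wh S,\wh p)$. By construction $0\le\wh r\le1$ and $2\lambda\le\wh D\le1$. Our score is
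\begin{equation}\label{eq:score}
\wh\psi_c(Z)=\int_0^1\left\{\wh r+\frac{N_{\wh\jmath}\big(A\one\{V>v\},A\big)-\wh r\,D_{\wh\jmath}(A)}{\wh D}+\frac{4\lambda^2}{\wh D^2}\right\}dv .
\end{equation}
The second term debiases the plug-in value, and the third is the penalty.

\begin{lemma}[The score is conservative]\label{lem:cons}
We always have $|\wh\psi_c|\le2/\lambda$. If $\Delta(w)\le\lambda$, then for every $c\in[0,1]$,
\[
\E\big(\wh\psi_c(Z)\mid W=w\big)\ge\int_0^1h_c\big(S(v\mid w),p(w)\big)\,dv .
\]
\end{lemma}

Here and below, expectations of scores hold the first step fixed. Define $\wh\Psi_{\pm,c}$ by replacing each $U^c$ in \eqref{eq:B} by the corresponding $\wh\psi_c$. Let $\bar c=\lceil nc\rceil/n$. Our estimator $\wh B_\pm(c)$ is the average of $\wh\Psi_{\pm,\bar c}$ over the $n'=n-m$ observations not used in the first step.

\section{Asymptotic Theory}\label{sec:asy}

For rates of convergence we need the outcome to have enough mass near its endpoints.

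\medskip\noindent\textbf{Assumption A3} (Tails)\textbf{.} There are $\nu\in(1/2,1]$ and $L<\infty$ such that, for each pair, almost every $w$, and all $t>0$,
\[
\Leb\{v\in[0,1):S(v\mid w)\le t\}\le Lt^\nu .
\]
Taking $t=p(w)$ shows that A3 implies overlap: $\kappa\le p\le1-\kappa$ with $\kappa=L^{-1/\nu}$. Given overlap, A3 holds with $\nu=1$ if the conditional density of $Y$ is bounded below near $0$ and $1$. It also holds with $\nu=1$ if the conditional probabilities of $Y=0$ and $Y=1$ are bounded below, as for binary or censored outcomes.

\begin{proposition}[Rates]\label{prop:rates}
Suppose A1 and A3 hold. Then
\begin{align*}
\int_0^1\|\wh B(c)-B(c)\|\,dc&=O_p\big(n^{-1/2}+\lambda^{1+\nu}\log n\big)&&\text{under A2(a)},\\
\sup_{c\in[0,1]}\|\wh B(c)-B(c)\|&=O_p(\lambda^\nu\log n)&&\text{under A2(b)}.
\end{align*}
These statements are uniform over distributions that satisfy the assumptions uniformly.
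\end{proposition}

Let $\varphi_c$ be the score \eqref{eq:score} computed with the true $(S,p)$, the branch $j_c$, and no penalty. Combine these scores as in \eqref{eq:B} to get $\Phi_c=(\Phi_{+,c},\Phi_{-,c})$. Let $\mathbf Z$ be the mean zero Gaussian process with covariance $\operatorname{cov}(\Phi_c,\Phi_{c'})$.

Next we measure how much probability lies near the kinks. Put $\omega(S)=S^{-\nu}/\log^2(e^4/S)$. For a Borel set $E\subseteq\R$ let
\[
\mu(E)=\sum_{(A,V)}\left\{\Pb\big(p(W)\in E\big)+\E\int_0^1\omega\big(S(v\mid W)\big)\,\one\big\{k\big(S(v\mid W),p(W)\big)\in E\big\}\,dv\right\},
\]
and define
\[
\C_K=\big\{c\in[0,1]:\mu\big((c-t,c+t)\big)\le Kt\text{ for all }t>0\big\}.
\]
These sets appear only in our conclusions. The estimator does not use them.

\begin{theorem}[ATE convergence]\label{thm:main}
Suppose A1 and A3 hold, and
\begin{equation}\label{eq:rate}
\sqrt n\,\lambda^{1+\nu}\log^3n\to0 .
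\end{equation}
\begin{enumerate}
\item Under A2(a), $\sqrt n(\wh B-B)\rightsquigarrow\mathbf Z$ in $L^1([0,1])^2$.
\item Under A2(b), $\sqrt n(\wh B-B)\rightsquigarrow\mathbf Z$ in $\ell^\infty(\C_K)^2$ for every $K$. Moreover $\Leb([0,1]\setminus\C_K)\le C/K$, where $C$ depends only on $(\nu,L)$.
\item Under A2(b), at every $c\in\bigcup_K\C_K$, and hence at almost every $c$, $\wh B(c)$ is asymptotically linear with influence function $\Phi_c-B(c)$. This is the efficient influence function in the nonparametric model.
\end{enumerate}
\end{theorem}

When $\nu=1$, the default $\lambda$ satisfies \eqref{eq:rate}. So up to logarithms, the first step needs only the usual $n^{-1/4}$ rate.

If $\mu$ has a bounded density, then $\C_K=[0,1]$ for large $K$ and the convergence is uniform over the whole range of $c$. Appendix \ref{app:asy} shows that this is so when $p(W)$ has a bounded density, overlap holds, and the conditional density of $Y$ is bounded below on $[0,1]$.

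The proof treats each $U^c[A,V]$ separately. Since the average effect on the treated is $(\E Y-\E Y_0)/\Pb(X=1)$, the delta method extends theorem \ref{thm:main} to the bounds on that parameter.

\section{Bootstrap Inference}\label{sec:boot}

Fix a nonempty set $\C\subseteq[0,1]$ and $\alpha\in(0,1/2)$. Let $\wh\sigma_\pm(c)$ be the sample standard deviation of $\wh\Psi_{\pm,\bar c}$, with divisor $n'$. Draw iid standard normal multipliers $e_i$, and let $\wh q$ be the $1-\alpha$ quantile, given the data, of
\[
T^*=\max_{c\in\C,\ \pm}\ \frac{1}{\sqrt{n'}}\sum_ie_i\,\frac{\wh\Psi_{\pm,\bar c}(Z_i)-\wh B_\pm(c)}{\wh\sigma_\pm(c)} .
\]
The first step is not recomputed. Put $\wh B^\alpha_\pm(c)=\wh B_\pm(c)+\wh q\,\wh\sigma_\pm(c)/\sqrt{n'}$. Our confidence band is $\text{CI}(c)=[-\wh B_-^\alpha(c),\wh B^\alpha_+(c)]$.

\begin{theorem}[Uniform confidence bands]\label{thm:band}
Suppose A1 holds.
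\begin{enumerate}
\item Let $\mathcal P_n$ be any sets of distributions over which A2(b) holds uniformly and $\E\var(Y\mid X,W)\ge v_0$ for a constant $v_0>0$. Then
\[
\liminf_{n\to\infty}\ \inf_{P\in\mathcal P_n}\Pb\Big(\text{CI}(c)\supseteq[-B_-(c),B_+(c)]\text{ for all }c\in\C\Big)\ge1-\alpha .
\]
\item Under A2(b) and A3, with $\C=[0,1]$,
\[
\int_0^1|\wh B^\alpha_\pm(c)-B_\pm(c)|\,dc=O_p\big(\sqrt{\log n/n}+\lambda^{1+\nu}\log n\big).
\]
\item Under A2(b), A3, and \eqref{eq:rate}, if $\C\subseteq\C_K$ for some $K$, then the coverage probability converges to $1-\alpha$ and $\sup_{c\in\C}|\wh B_\pm^\alpha(c)-B_\pm(c)|=O_p(n^{-1/2})$.
\end{enumerate}
\end{theorem}

Part 1 allows atoms in the propensity score, failures of overlap, and any shape of the outcome distribution. Part 3 with $\C=\{c\}$ gives an asymptotically exact confidence set at almost every $c$.

The band also gives inference on breakdown points. Take $\C=[0,1]$. On the coverage event, $\sup\{c:\text{CI}(c)\subseteq[0,\infty)\}$ is at most the breakdown point for the conclusion that the ATE is nonnegative. So it is a uniformly valid lower confidence limit.

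\section{Minimax Rates}\label{sec:minimax}

We now show that the exceptional values of $c$ in theorem \ref{thm:main} cannot be removed. Fix $s>0$, $d\ge1$, $\nu\in(1/2,1]$, and $L\ge8$. Let $\|\cdot\|_s$ be the H\"older norm of order $s$ on $[0,1]^d$. Let $\mathcal P$ be the set of distributions such that
\begin{itemize}
\item A3 holds with constants $(\nu,L)$;
\item $W$ has a density on $[0,1]^d$ that lies between $1/L$ and $L$;
\item $\|p\|_s\le L$ and $\|S(v\mid\cdot)\|_s\le L$ for all $v$ and all four pairs.
\end{itemize}
Put $\rho_n=n^{-s/(2s+d)}$. For an estimator $T_n$ of the function $B_+$, consider three losses and their associated rates $a_n$:
\[
\begin{array}{ll}
|T_n(1/4)-B_+(1/4)|, & a_n=\rho_n^\nu,\\[2pt]
\sup_c|T_n(c)-B_+(c)|, & a_n=\rho_n^\nu,\\[2pt]
\int_0^1|T_n(c)-B_+(c)|\,dc,\qquad & a_n=\max\{n^{-1/2},\rho_n^{1+\nu}\}.
\end{array}
\]

\begin{theorem}[Minimax rates]\label{thm:minimax}\leavevmode
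\begin{enumerate}
\item With a piecewise polynomial first step, $m=\lceil n/\log n\rceil$, and $\lambda=\rho_n\log n$, each loss of $\wh B_+$ is $O_p(a_n\log^3n)$ uniformly over $\mathcal P$.
\item For each loss and every estimator, $\liminf_n\sup_{P\in\mathcal P}\Pb(\text{loss}\ge a_n/\log^{13}n)\ge1/2$.
\item No estimator satisfies $\sqrt n\,(T_n(1/4)-B_+(1/4))=O_p(1)$ under every $P\in\mathcal P$.
\end{enumerate}
\end{theorem}

Part 3 rules out a direct nonparametric analog of theorem 1 of MPZ, even one that is only pointwise in $P$. Part 2 also applies to the ends of a confidence band. So the width in theorem \ref{thm:band}.2 is optimal up to logarithms.

For $\nu=1$, the curve can be estimated at rate $\sqrt n$ in $L^1$ if $s>d/2$, and cannot if $s<d/2$. Thus the exponent $1/4$ in our first step requirement is sharp. The point identified ATE is different. There, higher order debiasing reaches the rate $\sqrt n$ for $s>d/4$, under conditions on the covariate density (Robins et al.\ 2008).

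The family used in the proof also explains why we take $\nu>1/2$. In that family, $\E(\Phi_{+,c}\mid X,W)$ is affine in $X$, with slope of order $(p-c)^{\nu-1}$ as $p\downarrow c$. If $\nu\le1/2$ and $p(W)$ has a density bounded below near $c$, then $\Phi_{+,c}$ has infinite variance.

\section{Necessary Conditions for Standard Inference}\label{sec:conj}

In this section only, we work in the setting of MPZ. The propensity score is $p_{1\mid w}=F(w'\beta_0)$, the conditional quantiles are linear in parameters, and quantile indices are clipped to $[\varepsilon,1-\varepsilon]$ for a fixed $\varepsilon\in(0,1/2)$. Their theorem 2 shows that the nonparametric bootstrap is consistent for their ATE bound estimator if $\Pb(p_{1\mid W}\in\{c,1-c\})=0$. They conjecture that this condition is also necessary.

\begin{theorem}[Validity of the standard bootstrap]\label{thm:conj}
Suppose the assumptions of theorem 1 of MPZ hold. The nonparametric bootstrap is consistent for the distribution of their ATE bound estimator if and only if
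\begin{equation}\label{eq:conj}
\Pb\big(p_{1\mid W}\in\{c,1-c\}\ \text{ and }\ F'(W'\beta_0)W\ne0\big)=0 .
\end{equation}
\end{theorem}

So the conjecture is true whenever $F'>0$ and $W$ contains a constant, as in the usual logit and probit models. The extra clause cannot be dropped in general. In a logit model without an intercept, with $W\in\{0,1\}$ and $\beta_0\ne0$, the propensity score has an atom at $1/2$, yet the bootstrap is consistent at $c=1/2$.

\section{Conclusion}

With nonparametric first steps, the sharp bounds under conditional $c$-dependence can be covered at every $c$ and estimated efficiently at almost every $c$. They cannot be estimated at rate $\sqrt n$ at every $c$.

The estimator of MPZ remains useful when the outcome is unbounded, and it keeps the $\sqrt n$ rate at the exceptional values of $c$ when their parametric models are correct. Our band depends on the error bound $\lambda$, which we do not choose from the data. We have not found the exact logarithmic factors in theorem \ref{thm:minimax}. Nor have we found the minimax rates for $\nu\le1/2$, although theorem \ref{thm:band}.1 gives coverage in that case too.

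\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bonvini, M., and E. H. Kennedy (2022): ``Sensitivity analysis via the proportion of unmeasured confounding,'' \emph{Journal of the American Statistical Association}, 117, 1540--1550.

Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018): ``Double/debiased machine learning for treatment and structural parameters,'' \emph{Econometrics Journal}, 21, C1--C68.

Chernozhukov, V., D. Chetverikov, and K. Kato (2017): ``Central limit theorems and bootstrap in high dimensions,'' \emph{Annals of Probability}, 45, 2309--2352.

Dorn, J., K. Guo, and N. Kallus (2025): ``Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding,'' \emph{Journal of the American Statistical Association}, 120.

Dorn, J., and L. Yap (2023): ``Sensitivity analysis for linear estimators,'' arXiv:2309.06305.

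Fang, Z., and A. Santos (2019): ``Inference on directionally differentiable functions,'' \emph{Review of Economic Studies}, 86, 377--412.

Ji, W., L. Lei, and A. Spector (2023): ``Model-agnostic covariate-assisted inference on partially identified causal effects,'' arXiv:2310.08115.

Khandamiryan, G., and V. Semenova (2026): ``Adaptive estimation of aggregated values of conditional linear programs,'' arXiv:2606.08359.

Lepski, O., A. Nemirovski, and V. Spokoiny (1999): ``On estimation of the $L_r$ norm of a regression function,'' \emph{Probability Theory and Related Fields}, 113, 221--253.

Luedtke, A. R., and M. J. van der Laan (2016): ``Statistical inference for the mean outcome under a possibly non-unique optimal treatment strategy,'' \emph{Annals of Statistics}, 44, 713--742.

Masten, M. A., and A. Poirier (2018): ``Identification of treatment effects under conditional partial independence,'' \emph{Econometrica}, 86, 317--351.

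Masten, M. A., and A. Poirier (2020): ``Inference on breakdown frontiers,'' \emph{Quantitative Economics}, 11, 41--111.

Masten, M. A., A. Poirier, and M. Ren (2025): ``A general approach to relaxing unconfoundedness,'' arXiv:2501.15400.

Masten, M. A., A. Poirier, and L. Zhang (2020): ``Assessing sensitivity to unconfoundedness: Estimation and inference,'' arXiv:2012.15716.

Park, G. (2024): ``Debiased machine learning when nuisance parameters appear in indicator functions,'' arXiv:2403.15934.

Robins, J., L. Li, E. Tchetgen, and A. van der Vaart (2008): ``Higher order influence functions and minimax estimation of nonlinear functionals,'' \emph{IMS Collections}, 2, 335--421.

van der Vaart, A. W. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.

Whitehouse, J., Q. Chen, M. Austern, and V. Syrgkanis (2025): ``Inference on optimal policy values and other irregular functionals via softmax smoothing,'' arXiv:2507.11780.
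\par}

\appendix

\section{Proofs for Sections \ref{sec:est} and \ref{sec:asy}}\label{app:asy}

We condition on the first step sample and work on the event in A2, so $(\wh S,\wh p)$ is deterministic. It suffices to treat one pair $(A,V)$. Constants $C$ depend only on $(\nu,L)$, and constants $C_K$ may also depend on $K$. Let $\G$ be the empirical process of the $n'$ second step observations. Write $\delta=|p(w)-c|$ and
\[
\bias_c(w)=\E(\wh\psi_c\mid W=w)-\int_0^1h_c(S,p)\,dv .
\]

\subsection{Bounds on the Score}

\begin{proof}[Proof of lemma \ref{lem:cons}]
The numerator of the second term in \eqref{eq:score} is at most $2$ in absolute value, and the penalty is at most $1$. So the integrand is bounded by $4/\wh D\le2/\lambda$.

Let $N,D,r$ be the true values for the branch $\wh\jmath$, and let $\wh N=\wh r\wh D$. If $\Delta(w)\le\lambda$, then $|D-\wh D|\le\lambda$, so $D\ge\wh D/2>0$ and $r\ge h_c$. Also
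\[
|r-\wh r|=\frac{|(N-\wh N)-\wh r(D-\wh D)|}{D}\le\frac{2\lambda}D\le\frac{4\lambda}{\wh D}.
\]
Since $N_j$ and $D_j$ are affine, the conditional mean of the integrand is
\begin{equation}\label{eq:mean}
\wh r+\frac{N-\wh rD}{\wh D}+\frac{4\lambda^2}{\wh D^2}
=r+\frac{(r-\wh r)(D-\wh D)}{\wh D}+\frac{4\lambda^2}{\wh D^2}\in\Big[r,\ r+\frac{8\lambda^2}{\wh D^2}\Big].
\end{equation}
Integrating over $v$ gives the result.
\end{proof}

Assume A3 for the rest of this appendix. The function $\omega$ is decreasing on $(0,1]$ and at least $1/16$ there. Splitting the range of $S$ dyadically gives, for $0<t\le1$,
\begin{equation}\label{eq:dyadic}
\int_0^1\min\{1,t/S\}\,dv\le Ct^\nu\log(e/t),\qquad\int_0^1\omega(S)\,dv\le C .
\end{equation}
For $S>0$, the function $c\mapsto h_c$ is continuous, and on each branch its derivative is at most $1/S$. Hence
\begin{equation}\label{eq:grid}
0\le U^{\bar c}-U^c\le Cn^{-\nu}\log n=o\big(n^{-1/2}/\log n\big).
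\end{equation}

\begin{lemma}\label{lem:point}
We have $|\varphi_c|\le C\delta^{\nu-1}$. If $\Delta(w)\le\lambda\le\kappa/4$ and $|c'-c|\le\lambda$, then $|\wh\psi_{c'}|\le C(\delta+\lambda)^{\nu-1}$ and $0\le\bias_{c'}(w)\le CR_\lambda(c,w)$, where
\[
R_\lambda(c,w)=\lambda^2(\delta+\lambda)^{\nu-2}+\lambda\one\{|c-1+p|\le C\lambda\}+\int_0^1\min\{1,\lambda/S\}\,\one\{|c-k|\le C\lambda\}\,dv .
\]
\end{lemma}

\begin{proof}
Shifting $c$ by $\lambda$ changes only the constants in these bounds, so take $c'=c$. We have $3\kappa/4\le\wh p\le1-3\kappa/4$. Hence the condition $\wh p+c\ge2\lambda$ always holds, and $\wh D\ge3\kappa/4$ on branches 2 and 3. The map $k(S,p)$ is Lipschitz on this range, so $|\wh k-k|\le C\lambda$.

If $\wh\jmath=1$, then $\wh D=\wh p-c\ge\max\{2\wh S,2\lambda\}$. This gives $S\le\wh D$ and $(\delta+\lambda)/2\le\wh D\le\delta+\lambda$. By A3, the set of such $v$ has measure at most $L(\delta+\lambda)^\nu$. Therefore
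\begin{equation}\label{eq:Dint}
\int_0^1\wh D^{-i}\,dv\le C(\delta+\lambda)^{\nu-i},\qquad i=1,2.
\end{equation}
The case $i=1$ bounds $\wh\psi_c$. The bound on $\varphi_c$ follows in the same way, since $j_c=1$ implies $S\le\delta/2$.

By \eqref{eq:mean} and the case $i=2$, it remains to bound $r_{\wh\jmath}-r_{j_c}$ when $\wh\jmath\ne j_c$. We use \eqref{eq:diff} in each of three cases.
\begin{enumerate}
\item Suppose $\{\wh\jmath,j_c\}=\{2,3\}$. Then $c$ lies between $1-p$ and $1-\wh p$. So $|c-1+p|\le\lambda$ and $|r_2-r_3|\le\lambda$.
\item Suppose $\wh\jmath=1\ne j_c$. Then $0<c-k\le C\lambda$, and $p-c\ge\wh D/2\ge\max\{S,\lambda\}/2$. So $r_1-r_{j_c}\le(c-k)/(p-c)\le C\min\{1,\lambda/S\}$.
\item Suppose $j_c=1\ne\wh\jmath$. Then $0\le k-c\le C\lambda$ and $p-c\ge2S$. As in the first case, $r_{\wh\jmath}-\min\{r_2,r_3\}\le\lambda$. Also $\min\{r_2,r_3\}-r_1\le\min\{1,(k-c)/(p-c)\}\le C\min\{1,\lambda/S\}$.
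\end{enumerate}
Integrating over $v$ gives the last two terms of $R_\lambda$.
\end{proof}

By \eqref{eq:dyadic} and Fubini's theorem,
\begin{equation}\label{eq:R}
\sup_cR_\lambda(c,w)\le C\lambda^\nu\log(e/\lambda),\qquad\int_0^1R_\lambda(c,w)\,dc\le C\lambda^{1+\nu}\log(e/\lambda).
\end{equation}

The next lemma handles covariate values at which the first step error exceeds $\lambda$. Put $t=t(w)=\max\{\Delta(w),\lambda\}$. Call $(c,w)$ \emph{regular} if $t\le\kappa/4$ and $\delta\ge5t$. Let $I(w)$ be the set of $c\in[0,1]$ for which $(c,w)$ is not regular.

\begin{lemma}\label{lem:L2}
At regular points, $|\wh\psi_{\bar c}|\le C\delta^{\nu-1}$. For almost every $w$,
\[
\int_0^1|\bias_{\bar c}(w)|\,dc\le Ct^{1+\nu}\log n,\qquad\int_{I(w)}\wh\psi_{\bar c}^2\,dc\le Ct^{2\nu}/\lambda .
\]
\end{lemma}

\begin{proof}
At a regular point $|\wh p-\bar c|\ge3t$, so replacing $\lambda$ by $t$ does not change the selected branch. It changes the score only through the penalty, by at most $Ct^2(\delta+t)^{\nu-2}$ according to \eqref{eq:Dint}. Lemma \ref{lem:point}, with $t$ in place of $\lambda$, then gives $|\wh\psi_{\bar c}|\le C\delta^{\nu-1}$ and $|\bias_{\bar c}|\le CR_t(c,w)$. By \eqref{eq:R}, the regular points satisfy the claimed bound on the bias.

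Next suppose $t\le\kappa/4$ and $\delta<5t$. The values of $v$ with $\wh\jmath=1$ or $j_{\bar c}=1$ satisfy $S\le Ct$, so they have measure at most $Ct^\nu$. For these $v$ we have $1/\wh D\le C/(|\wh p-c|+\lambda)$. The integrand is at most $4/\wh D$ in absolute value, and by the left side of \eqref{eq:mean} its conditional mean is at most $2+2t/\wh D$ in absolute value. For all other $v$, the integrand is bounded and its conditional mean is within $Ct$ of $\min\{r_2,r_3\}=h_{\bar c}$. Hence
\[
|\wh\psi_{\bar c}|\le C+\frac{Ct^\nu}{|\wh p-c|+\lambda},\qquad|\bias_{\bar c}|\le Ct^\nu\Big(1+\frac{t}{|\wh p-c|+\lambda}\Big).
\]
Integrating over an interval of length $10t$ gives both claims.

Finally suppose $t>\kappa/4$. We always have $|\wh\psi_{\bar c}|\le C/(|\wh p-c|+\lambda)+C/(c+\lambda)$. The integrals of this bound and of its square are $O(\log n)$ and $O(1/\lambda)$, which suffices.
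\end{proof}

\begin{lemma}\label{lem:CK}
Suppose $\Delta\le\lambda\le\kappa/4$ almost everywhere. Let $c,c''\in\C_K$ and $|c'-c''|\le\lambda$. Then, with $\chi=(2\nu-1)/8$,
\[
\E R_\lambda(c,W)\le C_K\lambda^{1+\nu}\log^2(e/\lambda),\qquad\|\wh\psi_{c'}-\varphi_c\|_{L^2(P)}\le C_K(|c-c''|+\lambda)^\chi .
\]
\end{lemma}

\begin{proof}
The measure $\mu$ dominates the laws of both $p(W)$ and $1-p(W)$. Splitting the range of $\delta$ dyadically gives
\begin{equation}\label{eq:delta}
\E(\delta+\lambda)^{\nu-2}\le C_K\lambda^{\nu-1}\log(e/\lambda),\qquad\E\big[\delta^{2\nu-2}\one\{\delta<u\}\big]\le C_Ku^{2\nu-1}\quad(u>0).
\end{equation}
The second inequality uses $\nu>1/2$. Since $\omega$ is decreasing,
\[
\min\{1,\lambda/S\}\le\lambda^\nu\max\{S,\lambda\}^{-\nu}\le\lambda^\nu\omega(S)\log^2(e^4/\lambda).
\]
These facts and the definition of $\C_K$ bound the three terms of $\E R_\lambda$.

For the second claim put $t=|c-c''|+2\lambda$. By lemma \ref{lem:point} and \eqref{eq:delta}, both scores have norm at most $C_K$, so we may assume $4t\le t^{1/4}$. On the event $\delta<t^{1/4}$ we have $|p-c''|<2t^{1/4}$. The same two results, applied at $c$ and at $c''$, show that this event contributes at most $C_Kt^{(2\nu-1)/4}$ to the squared norm.

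On the complement, all selected denominators are at least $t^{1/4}/C$. If the two scores use the same branch at $(v,w)$, their integrands differ by at most $Ct/t^{1/2}$. If not, they differ by at most $Ct^{-1/4}$, and $k$ or $1-p$ is within $Ct$ of $c$. Such points $(v,w)$ have measure at most $C_Kt$. By Jensen's inequality, the complement contributes at most $C_Kt^{1/2}$.
\end{proof}

\subsection{Convergence Results}

We use the following maximal inequality (van der Vaart 1998, lemma 19.33). For a collection of $J$ functions $f$ with $|f|\le b$ and $\|f\|_{L^2(P)}\le\sigma$,
\begin{equation}\label{eq:max}
\E\max_f|\G f|\le C\Big(\sigma\sqrt{\log(1+J)}+b\log(1+J)/\sqrt{n'}\Big).
\end{equation}

\begin{proof}[Proof of proposition \ref{prop:rates}]
The estimation error for $U^c$ is
\begin{equation}\label{eq:decomp}
\G\wh\psi_{\bar c}/\sqrt{n'}+\E\,\bias_{\bar c}(W)+(U^{\bar c}-U^c).
\end{equation}
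The last term is controlled by \eqref{eq:grid}. Under A2(a), $\E t(W)^2\le2\lambda^2$. By lemma \ref{lem:L2} and Jensen's inequality, the middle term has $L^1$ norm at most $C\lambda^{1+\nu}\log n$, and
\begin{equation}\label{eq:intvar}
\int_0^1\E\wh\psi_{\bar c}^2\,dc\le C\,\E\int_0^1\delta^{2\nu-2}dc+C\lambda^{2\nu-1}\le C .
\end{equation}
This proves the first claim. Under A2(b), the middle term is at most $C\lambda^\nu\log n$ by \eqref{eq:R}. There are $n+1$ scores, each bounded by $C\lambda^{\nu-1}$. By \eqref{eq:max}, the first term is uniformly $O_p(\lambda^{\nu-1}\sqrt{\log n/n})=O_p(\lambda^\nu)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
\textbf{Part 1.} By the previous proof and \eqref{eq:rate}, the last two terms of \eqref{eq:decomp} are $o(n^{-1/2})$ in $L^1$. We claim that
\begin{equation}\label{eq:claim}
\int_0^1\E(\wh\psi_{\bar c}-\varphi_c)^2\,dc\to0 .
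\end{equation}
The points that are not regular contribute at most $C\,\E[t^{2\nu}/\lambda+t^{2\nu-1}]\le C\lambda^{2\nu-1}$. On the regular points, the integrand is dominated by the integrable function $C\delta^{2\nu-2}$.

Every subsequence has a further subsequence along which $t(w)\to0$ for almost every $w$. Fix such a $w$. For all but countably many $c$, we have $c\notin\{p,1-p\}$ and $\Leb\{v:k=c\}=0$. For these $c$ the selected denominators stay away from zero, and for almost every $v$ the selected branch eventually equals $j_c$. So $\wh\psi_{\bar c}\to\varphi_c$, and \eqref{eq:claim} follows by dominated convergence.

Thus $\G\wh\psi_{\bar c}-\G\varphi_c\to0$ in $L^1[0,1]$, in probability. Since $\int\E\varphi_c^2\,dc<\infty$, the central limit theorem in the Hilbert space $L^2[0,1]$ applies to $\G\varphi_c$, jointly for the four pairs. Convergence in $L^2$ implies convergence in $L^1$, and $n'/n\to1$.

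\medskip\textbf{Part 2.} By \eqref{eq:dyadic}, $\mu(\R)\le C$. The Hardy--Littlewood maximal inequality for measures gives $\Leb([0,1]\setminus\C_K)\le6\mu(\R)/K$.

By lemmas \ref{lem:point} and \ref{lem:CK}, \eqref{eq:grid}, and \eqref{eq:rate}, the last two terms of \eqref{eq:decomp} satisfy
\begin{equation}\label{eq:smallbias}
\sup_{c\in\C_K}|\E\wh\psi_{\bar c}-U^c|=o\big(n^{-1/2}/\log n\big).
\end{equation}
Lemma \ref{lem:CK} also gives $\G\wh\psi_{\bar c}=\G\varphi_c+o_p(1)$ for each $c\in\C_K$. This yields convergence of the finite dimensional distributions.

For asymptotic equicontinuity, note that lemma \ref{lem:CK} bounds the $L^2(P)$ distance between the scores at the grid points above $c,c''\in\C_K$ by $C_K(|c-c''|+\lambda)^\chi$. The scores are bounded by $C\lambda^{\nu-1}\le Cn^{1/4}$. Chain through $2^{-i}$-nets of $\C_K$, from $i=i_0$ until $2^{-i}$ is of order $\lambda$. Level $i$ has $O(2^i)$ links of size at most $C_K2^{-i\chi}$. The last step has at most $(n+1)^2$ links of size at most $C_K\lambda^\chi$. By \eqref{eq:max}, the expected largest increment of $\G\wh\psi_{\bar c}$ over distances at most $2^{-i_0}$ is bounded by
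\[
C_K\Big(\sum_{i\ge i_0}2^{-i\chi}\sqrt i+\lambda^\chi\sqrt{\log n}+n^{-1/4}\log^2n\Big).
\]
This tends to zero as $n\to\infty$ and then $i_0\to\infty$.

\medskip\textbf{Part 3.} Asymptotic linearity was shown in part 2, and $\E\varphi_c=U^c$. Let $dP_u=(1+ug)\,dP$, where $g$ is bounded and has mean zero. For small $u$, the functions $(S_u,p_u)$ are within $\lambda=C_g|u|$ of $(S,p)$, and $S_u\ge S/2$. So $P_u$ satisfies A3 with $2L$ in place of $L$.

Form $\wh\psi_c$ from the first step $(S,p)$ and this $\lambda$. Apply lemma \ref{lem:point} under $P$ and under $P_u$. The two versions of $R_\lambda$ agree up to constants, and $dP_u/dP\le2$. By lemma \ref{lem:CK}, both biases are therefore $o(u)$, and $\wh\psi_c\to\varphi_c$ in $L^2(P)$. Hence
\[
U^c(P_u)-U^c(P)=u\,\E[g\,\wh\psi_c]+o(u)=u\,\E[g\,\varphi_c]+o(u).
\]
These $g$ are dense in the mean zero functions in $L^2(P)$. So $\varphi_c-U^c$ is the efficient influence function.
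\end{proof}

Finally we verify the sufficient condition for $\C_K=[0,1]$ stated after theorem \ref{thm:main}. Here $\nu=1$. We have $\partial k/\partial S\le-\kappa$, and $S$ decreases in $v$ at a rate bounded away from zero. So the image of Lebesgue measure under $v\mapsto k$ has a bounded density. Moreover $k=c$ implies $S\ge\kappa(p-c)$. The second component of $\mu$ thus has density at $c$ at most a constant times $\E[\omega(\kappa(p-c))\one\{p>c\}]$. This is bounded, because $p(W)$ has a bounded density and $\int_0^1\omega<\infty$.

\section{Proofs for Section \ref{sec:boot}}

We use three results of Chernozhukov, Chetverikov, and Kato (2017, proposition 2.1, corollary 4.2, and lemma A.1). Consider $n'$ iid centered vectors with $O(n)$ coordinates, each with variance one and bounded by $b$. Let $\xi$ be a centered Gaussian vector with the same covariance.
\begin{enumerate}
\item[(i)] Uniformly over rectangles, the law of the normalized sum is within $O\big((b^2\log^7n/n)^{1/6}\big)$ of the law of $\xi$.
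\item[(ii)] With probability $1-O(1/n)$, the same holds for the Gaussian multiplier bootstrap law.
\item[(iii)] Moving each face of a rectangle $\{\xi\le y\}$ by at most $u$ changes its probability by $O(u\sqrt{\log n})$.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:band}]
\textbf{Part 1.} Condition on the first step, on the event in A2(b). Lemma \ref{lem:cons} and monotonicity give $\E\wh\Psi_{\pm,\bar c}\ge B_\pm(\bar c)\ge B_\pm(c)$. So the band covers whenever $T\le\wh q$, where
\[
T=\max_{c\in\C,\ \pm}\sqrt{n'}\,\frac{\E\wh\Psi_{\pm,\bar c}-\wh B_\pm(c)}{\wh\sigma_\pm(c)} .
\]
Given $(X,W)$, exactly one of the two scores in $\wh\Psi_{\pm,\bar c}$ depends on $Y$. It does so through $\int_0^V\wh D^{-1}dv$, and $\wh D\le1$. Hence the variance $\sigma_\pm(c)^2$ of $\wh\Psi_{\pm,\bar c}$ is at least $\E\var(Y\mid X,W)\ge v_0$.

There are at most $2(n+1)$ standardized scores, and they are bounded by $b=O(1/\lambda)$. By A1, $b^2\log^7n/n\to0$. By Bernstein's inequality,
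\[
\max|\wh\sigma/\sigma-1|=O_p\big(b\sqrt{\log n/n}\big)=o_p(1/\log n).
\]
A union bound gives $0\le\wh q\le\sqrt{2\log(2(n+1)/\alpha)}$.

Let $F_n$ be the cdf of $\max_j\xi_j$, which is continuous. By (i)--(iii), the cdf of $T$ and the conditional cdf of $T^*$ are within $o_p(1)$ of $F_n$, uniformly on any interval $[0,C\sqrt{\log n}]$. So for each $\epsilon>0$, with probability approaching one, $\wh q$ lies between the $1-\alpha-\epsilon$ and $1-\alpha+\epsilon$ quantiles of $F_n$. Hence $\Pb(T\le\wh q)\to1-\alpha$. All of these bounds depend on $P$ only through $v_0$, so the convergence is uniform.

\medskip\textbf{Part 2.} Combine proposition \ref{prop:rates} with the bound on $\wh q$ and with $\int\wh\sigma_\pm(c)\,dc=O_p(1)$, which follows from \eqref{eq:intvar}.

\medskip\textbf{Part 3.} By A3, the conditional probabilities of $Y>2/3$ and of $Y<1/3$ are bounded below. So the variance condition of part 1 holds. By \eqref{eq:smallbias}, coverage implies $T\le\wh q+o_p(1/\log n)$. By (iii), the coverage probability is then at most $1-\alpha+o(1)$.

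By the proof of theorem \ref{thm:main}.2, $T=O_p(1)$. So the quantiles of $F_n$ are bounded, and $\wh q=O_p(1)$. The standard deviations are bounded on $\C_K$ by lemma \ref{lem:point} and \eqref{eq:delta}. The claim on the width now follows from theorem \ref{thm:main}.2.
\end{proof}

\section{Proofs for Section \ref{sec:minimax}}

\subsection{The Upper Bound}

\begin{proof}[Proof of theorem \ref{thm:minimax}.1]
Partition $[0,1]^d$ into cubes of side $\ell\asymp(\log m/m)^{1/(2s+d)}$. On each cube, regress $A$ and $A\one\{V>v\}$ on the polynomials of degree less than $s$ in rescaled coordinates, and then clip. With probability approaching one, every cube contains at least a constant times $m\ell^d$ points.

Given the counts, the entries of the normal equations are iid averages over bounded VC classes indexed by $v$. The VC maximal inequality, the bounded differences inequality, and a union bound over cubes put all of them within $O(\sqrt{\log m/(m\ell^d)})=O(\ell^s)$ of their means, with probability approaching one. The population Gram matrices have eigenvalues bounded below, by the bounds on the density of $W$. So the population regressions approximate $p$ and $S(v\mid\cdot)$ uniformly within $O(\ell^s)$.

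Hence $\sup_w\Delta(w)=O(\ell^s)=o(\rho_n\log n)$ with probability approaching one, uniformly over $\mathcal P$. Proposition \ref{prop:rates} gives the result.
\end{proof}

\subsection{The Lower Bounds}

\begin{lemma}\label{lem:prior}
For $0<q\le2$ and $J\ge1$, there are distributions $\pi_0,\pi_1$ on $[-1,1]$ with the same first $J$ moments such that $|\int x_+^q\,d(\pi_0-\pi_1)|\ge J^{-12}/128$.
\end{lemma}

\begin{proof}
Suppose a polynomial of degree at most $J$ approximates $x_+^q$ on $[-1,1]$ within $\epsilon\le1$. It is bounded by $2$, so by Markov's inequality its third derivative is bounded by $2J^6$. The third difference of $x_+^q$ at the points $-2u,-u,0,u$ is $u^q\ge u^2$. So $u^2\le8\epsilon+2J^6u^3$. Taking $u=J^{-6}/4$ gives $\epsilon\ge J^{-12}/256$.

By the Hahn--Banach and Riesz theorems, some signed measure of total variation one annihilates these polynomials and integrates $x_+^q$ to at least $J^{-12}/256$. Its positive and negative parts each have mass $1/2$. Doubling them gives $\pi_0$ and $\pi_1$.
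\end{proof}

\begin{proof}[Proof of theorem \ref{thm:minimax}.2 and \ref{thm:minimax}.3]
\textbf{Step 1: A family of distributions.} For $\|f\|_s\le1/8$, define $P_f$ as follows. Let $W$ be uniform, and let $\Pb(X=1\mid W)=1/4+f(W)$. Let both $Y$ given $(X=1,W)$ and $1-Y$ given $(X=0,W)$ have survival function $(1-v)^{1/\nu}$. Then $P_f\in\mathcal P$.

The corresponding quantile function is $1-(1-\tau)^\nu$. With $a=\min\{c,1-p\}$, we can write \eqref{eq:tbar} as $\min\{\tau(p+a)/p,\ 1-(1-\tau)(p-c)_+/p\}$. Integrating over its two linear pieces gives
\[
H(a,p,c):=\int_0^1(1-\bar t(\tau))^\nu\,d\tau=\frac{1}{(1+\nu)(p+a)}\left\{p+a\left(\frac{a\,(p-c)_+}{p\,(a+c)}\right)^{\nu}\right\}.
\]
The function $H$ is nonincreasing in $a$, because $\bar t$ is nondecreasing in $a$. For $c\in[1/8,3/8]$, we obtain $B_+(c)=\int g(1/4+f(w),c)\,dw$, where
\[
g(p,c)=1-H(c,p,c)-H(\min\{c,p\},1-p,c).
\]
The function $g_0(p,c)=1-p/((1+\nu)(p+c))-H(p,1-p,c)$ is smooth on $[1/8,3/8]^2$, and
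\[
g-g_0=-\frac{c}{(1+\nu)(p+c)}\Big(\frac{(p-c)_+}{2p}\Big)^\nu-\big[H(\min\{c,p\},1-p,c)-H(p,1-p,c)\big].
\]
The bracket is $(p-c)_+$ times a smooth nonnegative function. So there are $k_0>0$ and $0<\theta\le1$ such that, when $p$ and $c$ are within $u$ of $1/4$,
\[
g-g_0=-\big(k_0+O(u^\theta)\big)(p-c)_+^\nu .
\]
We may take $\theta=1-\nu$ if $\nu<1$, and $\theta=1$ if $\nu=1$.

Consider the two functionals $B_+(1/4)$ and $\int_{1/4}^{3/8}B_+(c)\,dc$. Each has the form $\Gamma(f)=\int G(f(w))\,dw$ with $G$ continuous and
\begin{equation}\label{eq:G}
G(u)=(\text{a quadratic in }u)-k_1u_+^q+O(|u|^{q+\theta}),\qquad k_1>0 .
\end{equation}
Here $q=\nu$ for the first functional and $q=1+\nu$ for the second. The first two losses dominate the error in estimating the first functional. The third loss dominates the error in estimating the second.

\medskip\textbf{Step 2: Two priors.} Let $\mathcal F_0$ be the set of $f$ with $\|f\|_s<1/8$ that vanish on $[0,\ell_0]^d$ for some $\ell_0\in(0,1]$. Fix $f_0\in\mathcal F_0$. Divide its cube $[0,\ell_0]^d$ into cells of side $\ell=\ell_0/\lceil n^{1/(2s+d)}\rceil$, with lower corners $w_i$. Let $b\not\equiv0$ be smooth, with values in $[0,1]$ and support inside $(0,1)^d$. Put
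\[
f(w)=f_0(w)+\zeta\sum_i\xi_i\,b\big((w-w_i)/\ell\big),\qquad\zeta=\epsilon\ell^s\asymp\rho_n .
\]
For a small constant $\epsilon$, we have $6n\ell^d\zeta^2\le1$, and $f\in\mathcal F_0$ whenever all $|\xi_i|\le1$. Draw the $\xi_i$ iid from $\pi_0$ or from $\pi_1$, as given by lemma \ref{lem:prior} with $J=\lceil\log n\rceil$.

Given the covariates, each of the two mixture laws of the data is a product over cells, and the two laws agree outside the cube. In a cell containing $N$ observations, the likelihood ratio relative to $f_0$ is $\prod_l(1+\zeta\xi_ib_le_l)$. Here $b_l\in[0,1]$, and the variables $e_l=(16/3)(X_l-1/4)$ are independent under $f_0$, with mean zero and variance less than $6$.

Expand this product. Its terms are orthogonal, and those of degree at most $J$ agree under the two priors. So the total variation distance in the cell is at most $\big(\sum_{j>J}\binom Nj(6\zeta^2)^j\big)^{1/2}$. Since $\E\binom Nj\le(n\ell^d)^j/j!$, its expectation is at most $(2/(J+1)!)^{1/2}$. There are $O(n)$ cells, and $(J+1)!$ grows faster than any power of $n$. So the total variation distance between the two mixtures tends to zero.

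By \eqref{eq:G} and lemma \ref{lem:prior}, the two prior means of $\Gamma(f)$ differ by at least a constant times $\rho_n^q/\log^{12}n$. By independence across cells, the prior standard deviations are $O(\ell^{d/2}\zeta^{\min\{q,1\}})$. If $q\le1$, this is negligible relative to the gap. If $q>1$, it is $O(n^{-1/2})$, which is negligible when $qs/(2s+d)<1/2$.

In these cases, use an estimator of $\Gamma(f)$ to choose the nearer prior mean. The two error probabilities of this test sum to at least $1-o(1)$. So for every estimator, some $f$ in the support of the priors gives
\begin{equation}\label{eq:lower}
\Pb_f\big(\text{error}\ge\rho_n^q/\log^{13}n\big)\ge1/2-o(1).
\end{equation}

\medskip\textbf{Step 3: The parametric rate.} It remains to treat the integrated loss when $a_n=n^{-1/2}$. Let $W$, $X$, and $Y$ given $X$ be as follows: $W$ is uniform and independent of $(X,Y)$, $\Pb(X=1)=1/2$, and $Y$ is binary with $\Pb(Y=1\mid X=0)=1/2$. Let $\Pb(Y=1\mid X=1)$ be either $1/2$ or $1/2+n^{-1/2}/\log n$. Both distributions are in $\mathcal P$, and the total variation distance between their $n$-fold products tends to zero. For $c\ge1/2$ the minimum is attained by branch 3, so their values of $B_+(c)$ differ by $n^{-1/2}/(2\log n)$. This completes part 2.

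\medskip\textbf{Step 4: Part 3.} Suppose such an estimator exists. Let $\mathcal F$ be the closure of $\mathcal F_0$ in the supremum norm. It is a complete metric space, and its elements satisfy $\|f\|_s\le1/8$. With $\Gamma(f)=B_+(1/4)$, put
\[
\mathcal F_i=\big\{f\in\mathcal F:\ \Pb_f\big(|T_n(1/4)-\Gamma(f)|>i/\sqrt n\big)\le1/8\text{ for all }n\ge i\big\},\qquad i\ge1 .
\]
These sets cover $\mathcal F$ by hypothesis. They are closed, because $\Gamma$ is continuous and $f\mapsto P_f^n$ is continuous in total variation. By Baire's theorem, some $\mathcal F_i$ contains a ball of $\mathcal F$, which we may center at some $f_0\in\mathcal F_0$. For large $n$, the priors of step 2 around $f_0$ are supported in this ball. Since $\sqrt n\,\rho_n^\nu/\log^{13}n\to\infty$, this contradicts \eqref{eq:lower}.
\end{proof}

\section{Proofs for Section \ref{sec:conj}}

Let $\theta=(\beta,\gamma)$ collect the propensity score and quantile regression coefficients. Let $f(w,\theta)\in\R^2$ be the trimmed upper and lower bounds on the conditional ATE. The estimator of MPZ is $\Pb_nf(\cdot,\wh\theta)$, where $\Pb_n$ is the empirical measure. Stars denote bootstrap versions. We use two facts that MPZ establish in their lemma 1 and in the proofs of their theorem 1 and propositions 1 and 3.
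\begin{enumerate}
\item[(F1)] The map $f(w,\cdot)$ has a Hadamard directional derivative $f'(w,\eta)$ at $\theta_0$, in directions $\eta=(\eta_1,\eta_2)$ with $\eta_2$ continuous. For some integrable $\Lambda$, the difference quotients near $\theta_0$ are bounded by $\Lambda(w)\|\eta\|$. The derivative is $\Lambda(w)$-Lipschitz in $\eta$. The quotients are affine and $\Lambda(w)$-Lipschitz in $\eta_2$.
\item[(F2)] Let $Z_n=\sqrt n(\wh\theta-\theta_0)$ and $G_n=\sqrt n(\Pb_n-P)f(\cdot,\theta_0)$. Then $(Z_n,G_n)\rightsquigarrow(Z,G)$, a centered Gaussian element with continuous paths whose $\beta$ component $Z_\beta$ is nondegenerate. Given the data, the bootstrap version $(Z_n^*,G_n^*)$ converges to the same limit in probability.
\end{enumerate}

\begin{proof}[Proof of theorem \ref{thm:conj}]
\textbf{Step 1: Expansions.} Put $\mathcal D(\eta)=\E f'(W,\eta)$. Let $H_n$ be $Z_n$ or $Z_n+Z_n^*$, and let $\mathbb Q_n$ be $\Pb_n$ or $\Pb_n^*$. We claim that
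\begin{equation}\label{eq:exp}
\sqrt n\,\mathbb Q_n\big[f(\cdot,\theta_0+H_n/\sqrt n)-f(\cdot,\theta_0)\big]=\mathcal D(H_n)+o_p(1).
\end{equation}
By (F2), there is a compact product set $\mathcal H$ of directions with continuous $\eta_2$ such that, for each $\epsilon>0$, $H_n$ is eventually with high probability within $\epsilon$ of a point of $\mathcal H$ with the same first component. Directional Hadamard convergence is uniform on compact sets. So by (F1), the difference quotient at $H_n$ is within $e_n(w)+2\epsilon\Lambda(w)$ of $f'(w,H_n)$, where $e_n\to0$ pointwise and $e_n$ is dominated by a multiple of $\Lambda$. Thus $\E\,\mathbb Q_ne_n=Pe_n\to0$. The Lipschitz property and the law of large numbers on a finite net of $\mathcal H$ give $(\mathbb Q_n-P)f'(\cdot,H_n)=o_p(1)$. Letting $\epsilon\to0$ proves \eqref{eq:exp}.

By \eqref{eq:exp}, the centered and scaled estimator and its bootstrap version equal, up to $o_p(1)$,
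\begin{equation}\label{eq:two}
G_n+\mathcal D(Z_n)\qquad\text{and}\qquad G_n^*+\mathcal D(Z_n+Z_n^*)-\mathcal D(Z_n).
\end{equation}

\medskip\textbf{Step 2: The nonlinear part of $\mathcal D$.} Fix an arm $x$ and write $p=p_{x\mid w}$. Its derivative in the direction $\eta$ is $\dot p=\pm F'(w'\beta_0)w'\eta_1$. The derivative of the clipped index \eqref{eq:tbar} is linear in $\dot p$ except at ties. As in the proof of theorem 2 of MPZ, ties affect a set of $\tau$ of positive measure only if $p=1-c$. In that case they affect the nonempty interval $\big(\varepsilon p,\ \min\{1/2,(1-\varepsilon)p\}\big)$, on which the derivative is
\[
\min\Big\{-\frac{c\tau\dot p}{p^2},\ -\frac{\tau\dot p}{p^2}\Big\}=-\frac{(1+c)\tau}{2p^2}\,\dot p-\frac{(1-c)\tau}{2p^2}\,|\dot p| .
\]
This is multiplied by the derivative of the conditional quantile function. That derivative is strictly positive, because MPZ assume a bounded conditional density. Also $1-c=p>0$. So the upper bound for arm $x$ has a term $-|\dot p|$ with a positive coefficient. Reflecting $\tau\mapsto1-\tau$ shows that the lower bound has a term $+|\dot p|$ with a positive coefficient.

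The upper ATE bound is the upper bound for arm 1 minus the lower bound for arm 0, so these terms cannot cancel. The first coordinate of $\mathcal D(\eta)$ is therefore a continuous linear functional minus
\[
\mathcal N(\eta_1)=\E\big[a(W)\,\one\{p_{1\mid W}\in\{c,1-c\}\}\,|F'(W'\beta_0)W'\eta_1|\big]
\]
for some function $a>0$. The second coordinate is a linear functional plus a term of the same form.

\medskip\textbf{Step 3: Conclusion.} If \eqref{eq:conj} holds, then $\mathcal D$ is linear. The bootstrap is then consistent by \eqref{eq:two} and (F2).

If \eqref{eq:conj} fails, then $\E\mathcal N(Z_\beta)>0$, since $Z_\beta$ is nondegenerate. By \eqref{eq:two}, the estimator has the limit $G+\mathcal D(Z)$, whose first coordinate has mean $-\E\mathcal N(Z_\beta)$. Unconditionally, the bootstrap statistic has the limit $G^*+\mathcal D(Z+Z^*)-\mathcal D(Z)$, where $(Z^*,G^*)$ is an independent copy of $(Z,G)$. Since $Z+Z^*$ is distributed as $\sqrt2Z$, the first coordinate of this limit has mean $-(\sqrt2-1)\E\mathcal N(Z_\beta)$. Bootstrap consistency would force the two limits to have the same law. Their means differ, so the bootstrap is inconsistent.
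\end{proof}

\end{document}
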